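\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\b{\mathcal{B}}
\def\M{\mathcal{M}}
\def\pO{{\partial\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{$L^p$ Boundary Value Problems for the Magnetic Laplacian\\ and the Finite-Type Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the magnetic fields, Lipschitz domains and exponents $1<p<\infty$ for which the $L^p$ Neumann estimates for $(hD+\A)^2$ are uniform in the semiclassical parameter $h$. They are uniform if and only if the field is of finite type on the boundary and the $L^p$ Neumann problem for the Laplacian is solvable in the domain. For such fields we obtain a similar equivalence for the Dirichlet problem with data in $W^{1,p}$. This gives the sharp range $1<p<2+\e$ in Lipschitz domains, and $1<p<\infty$ in $C^1$ or convex domains. The estimates for $p=2$, with a field of finite type on the closed domain, are due to Z.~Shen.
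\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$, with outward unit normal $n$. Let $\A\in C^\infty(\overline\Omega;\R^d)$ be a magnetic potential. We assume throughout that its field $\B=(B_{kl})$, $B_{kl}=\partial_kA_l-\partial_lA_k$, is not identically zero. With $D=-i\nabla$ and $0<h\le1$, we study the weak solutions $u\in H^1(\Omega;\C)$ of the Neumann problem
\begin{equation}\label{NP}
(hD+\A)^2u=0\ \text{ in }\Omega,\qquad n\cdot(hD+\A)u=g\ \text{ on }\pO,
\end{equation}
and of the Dirichlet problem
\begin{equation}\label{DP}
(hD+\A)^2u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\pO .
\end{equation}
Write $\delta(y)=\dist(y,\pO)$, and fix a large $M_0$ depending on $\Omega$. For $x\in\pO$ let $\gamma(x)=\{y\in\Omega:|y-x|<M_0\delta(y)\}$ and $(w)^*(x)=\sup_{\gamma(x)}|w|$. The critical scale of the field is given by Shen's function \cite{S94,S95},
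\begin{equation}\label{m}
\frac1{m(x,\B)}=\sup\Big\{r>0:\ r^2\sup_{\b(x,r)\cap\Omega}|\B|\le1\Big\},
\end{equation}
where $\b(x,r)$ is the ball with center $x$ and radius $r$. We set $v_h=|(hD+\A)u|+h\,m(x,h^{-1}\B)|u|$ and
\[
E^h_p(u)=\|(v_h)^*\|_{L^p(\pO)}+\Big(\int_\Omega m(x,h^{-1}\B)\,v_h^p\,dx\Big)^{1/p}.
\]
The field is of \emph{finite type} on a compact set if, for some $\kappa\ge0$ and $c_0>0$,
\begin{equation}\label{FT}
\sum_{|\alpha|\le\kappa}|\partial^\alpha\B|\ge c_0
\end{equation}
on that set. Equivalently, $\B$ has no zero of infinite order there.

Shen \cite[Theorems 1.1 and 1.2]{S} bounded $E_2^h(u)$ by the boundary data, uniformly for small $h$, when $\B$ is of finite type on $\overline\Omega$. We ask for which $p$, $\Omega$ and $\B$ such bounds hold. The answer involves the following two properties of $\Omega$, in which $V\in H^1(\Omega)$ is an arbitrary harmonic function.
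\begin{itemize}
\item[$(N)_p$] $\|(\nabla V)^*\|_{L^p(\pO)}\le C\|\partial_nV\|_{L^p(\pO)}$ whenever $\partial_nV\in L^p\cap L^2(\pO)$.
\item[$(R)_p$] $\|(\nabla V)^*\|_{L^p(\pO)}\le C\|V\|_{W^{1,p}(\pO)}$ whenever $V|_\pO\in W^{1,p}\cap W^{1,2}(\pO)$.
\end{itemize}

\begin{thm}\label{main1}
Let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $C,h_0>0$ such that, for $0<h<h_0$ and $g\in L^p\cap L^2(\pO)$, the solution of \eqref{NP} satisfies
\begin{equation}\label{estN}
E_p^h(u)\le C\|g\|_{L^p(\pO)} .
\end{equation}
\item[(ii)] $\B$ is of finite type on $\pO$, and $\Omega$ has property $(N)_p$.
\end{enumerate}
If (ii) holds, then \eqref{estN} holds for all $0<h\le1$, with $C$ depending only on $p$, $\Omega$, $(\kappa,c_0)$ and $\|\B\|_{C^{\kappa+1}(\overline\Omega)}$.
\end{thm}

Let $T^h$ be the tangential operator with entries $n_k(hD_l+A_l)-n_l(hD_k+A_k)$.

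\begin{thm}\label{main2}
Let $1<p<\infty$ and let $\B$ be of finite type on $\pO$. If $\Omega$ has property $(R)_p$, then for $0<h\le1$ and $f\in W^{1,p}\cap W^{1,2}(\pO)$ the solution of \eqref{DP} satisfies
\begin{equation}\label{estD}
E_p^h(u)\le C\big\{\|T^hf\|_{L^p(\pO)}+h\|m(x,h^{-1}\B)f\|_{L^p(\pO)}\big\},
\end{equation}
with $C$ depending on the same quantities as in Theorem \ref{main1}. Conversely, if \eqref{estD} holds for one value of $h$ and all such $f$, then $\Omega$ has property $(R)_p$.
\end{thm}

Every bounded Lipschitz domain has properties $(N)_p$ and $(R)_p$ for $1<p<2+\e$, where $\e=\e(\Omega)>0$ \cite{JK1,JK2,V,DK}; see also \cite{K,MT}. Both hold for $1<p<\infty$ if $\Omega$ is $C^1$ \cite{FJR} or convex \cite{GS,MMY}. For each $p>2$, both fail in some Lipschitz domain with a re-entrant wedge. Hence we obtain the following.

\begin{cor}
Let $\B$ be of finite type on $\pO$. Then \eqref{estN} and \eqref{estD} hold uniformly in $0<h\le1$ for $1<p<2+\e(\Omega)$, and for $1<p<\infty$ if $\Omega$ is $C^1$ or convex. For each $p>2$ there is a Lipschitz domain in which both uniform estimates fail for every such $\B$.
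\end{cor}

\begin{remark}
For $p=2$, Theorem \ref{main1} identifies the exact hypothesis under which the conclusion of \cite[Theorem 1.1]{S} holds. It was observed in \cite{S} that finite type on $\pO$ gives the $L^2$ maximal estimates with truncated cones. Here nothing is truncated. In \cite{S} the supremum in \eqref{m} is taken over the whole ball, after extending $\B$. Under the hypotheses of that paper the two functions are comparable for small $h$, by the proof of Lemma \ref{doubling}. In general an extension can only increase $m$, so the necessity statement covers either definition.
\end{remark}

\begin{remark}
By density, the estimates extend the solution operators to all data in $L^p(\pO)$ and $W^{1,p}(\pO)$. For electric Schr\"odinger operators $-\Delta+V$ with reverse H\"older potentials, $L^p$ estimates of this kind were proved in \cite{S94,TW,GX}. I know of no earlier uniform result for \eqref{NP} or \eqref{estD} with $p\ne2$, and of no earlier proof that finite type is necessary.
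\end{remark}

\begin{remark}
The proof that finite type is necessary uses both terms of $E_p^h(u)$, and it applies only to the Neumann problem. Whether \eqref{estD} alone forces finite type is not decided here.
\end{remark}

The proof of the estimates has two parts. We first bound $u$ itself by a weighted $L^p$ energy inequality in the spirit of Agmon \cite{Ag}, based on the Fefferman--Phong type inequality of \cite{S25}. We then change the gauge at the critical scale and apply $(N)_p$ or $(R)_p$. No Green or Neumann function estimates are needed, and $d=2$ requires no separate treatment. The averaged maximal function and the mean value inequality for $v_h$ are taken from \cite{S}.

The necessity of finite type is proved by compactness. Near a zero of infinite order, suitably rescaled fields tend to zero off a closed set $Z$, on which $m$ becomes infinite. Estimate \eqref{estN} makes the solutions asymptotically stationary under deformations of $Z$, a notion familiar from free boundary problems \cite{AC}. The duality argument behind Runge approximation \cite{Lax} passes this property to the Neumann function. We deduce that $Z$ misses the interior, and then that it cannot be too dense on the boundary. This contradicts the choice of the scales.

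\section{Preliminaries}

Put $\beta=h^{-1}$, $L=\nabla+i\beta\A$, $m=m(\cdot,\beta\B)$, $\rho=1/m$, and
\[
\langle\psi,\phi\rangle=\int_\Omega L\psi\cdot\overline{L\phi},\qquad \|L\psi\|=\langle\psi,\psi\rangle^{1/2}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\pO)$. Since $hD+\A=-ihL$, a \emph{solution} is a function with $L\cdot Lu=0$. After renaming $g$, problem \eqref{NP} reads
\begin{equation}\label{weak}
\langle u,\phi\rangle=\int_\pO g\overline\phi\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
With $v=|Lu|+m|u|$ and $T=(n_kL_l-n_lL_k)$, the estimates \eqref{estN} and \eqref{estD} become
\begin{align}
\|(v)^*\|_p^p+\int_\Omega mv^p&\le C\|g\|_p^p,\label{N}\\
\|(v)^*\|_p^p+\int_\Omega mv^p&\le C\|Tf\|_p^p+C\|mf\|_p^p.\label{D}
\end{align}
We use freely the diamagnetic inequality $|\nabla|\psi||\le|L\psi|$, and the fact that the modulus of a solution is subharmonic \cite[Section 2]{S}. Since $[L_k,L_l]=i\beta B_{kl}$ and $\B\not\equiv0$, the equation $L\psi=0$ forces $\psi=0$. By compactness, $\|L\psi\|$ is therefore an equivalent norm on $H^1(\Omega)$ for each $\beta$, and both problems are uniquely solvable.

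The function $\rho$ is defined by \eqref{m} on all of $\R^d$. It is $1$-Lipschitz, because if $r$ is admissible at $x$, then $r-|x-y|$ is admissible at $y$ when it is positive. It is nonincreasing in $\beta$, and $\beta|\B|\le m^2$.

\medskip\noindent\textbf{Geometry and gauges.}
There are $r_0,M>0$ such that, in suitable coordinates centered at any $x_0\in\pO$, the domain lies above an $M$-Lipschitz graph in the cylinder
\[
\mathcal C(x_0,r)=\{|x'|<r,\ |x_d|<(2M+2)r\},\qquad r<r_0 .
\]
The set $\mathcal C(x_0,r)\cap\Omega$ is star-shaped with respect to $x_*=(0,(2M+1)r)$. For $x$ in this set,
\begin{equation}\label{seg}
\delta(y)\ge c|y-x|\qquad\text{for } y\in[x,x_*].
\end{equation}
On any subset of $\Omega$ that is star-shaped with respect to a point $x_*$, the \emph{radial gauge} is
\begin{equation}\label{gauge}
a_l(x)=\beta\int_0^1t\sum_k(x-x_*)_kB_{kl}(x_*+t(x-x_*))\,dt .
\end{equation}
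It equals $\beta\A-\nabla\theta$, where $\theta(x)=\beta\int_0^1\A(x_*+t(x-x_*))\cdot(x-x_*)\,dt$ extends smoothly to $\R^d$. Thus $e^{i\theta}Lu=(\nabla+ia)(e^{i\theta}u)$.

We also use a consequence of Vitali's lemma. Let $\varrho>0$ be $1$-Lipschitz, let $K\ge1$ and $c\le1/(10K)$. Any compact set is covered by balls $\b(x_i,c\varrho(x_i))$ centered in it, whose $K$-fold dilates have overlap at most $C(d,K)$. On each dilate, $\varrho\approx\varrho(x_i)$.

\medskip\noindent\textbf{Maximal functions.}
The $L^p$ norm of $(w)^*$ changes by a bounded factor when $M_0$ is increased. The set $\{x\in\pO:y\in\gamma(x)\}$ has measure comparable to $\delta(y)^{d-1}$. This gives the standard estimates
\begin{gather}
\int_\Omega|w|\approx\int_\pO\int_{\gamma(x)}|w|\,\delta^{1-d}\,dy\,dx,\label{fub}\\
\sup_\Omega\delta^{\frac{d-1}p}|w|+\|w\|_{L^{\frac{pd}{d-1}}(\Omega)}\le C\|(w)^*\|_p .\label{emb}
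\end{gather}
Define
\[
\M(w)(x)=\sup_{y\in\gamma(x)}\fint_{\b(y,\delta(y)/2)}|w|,\qquad IF(x)=\int_\Omega\frac{|F(y)|}{|x-y|^{d-1}}\,dy .
\]
Then $\|\M(w)\|_p\le C\|(w)^*\|_p$. Suppose that $\psi\in H^1(\Omega)$ vanishes outside a small ball. Integration along the rays of an interior cone gives
\begin{equation}\label{cone}
|\psi|\le C\,I(\nabla\psi)\qquad\text{a.e. in }\Omega\text{ and a.e. on }\pO .
\end{equation}
By a partition of unity, $|\psi|\le C\,I(|\nabla\psi|+|\psi|)$ for every $\psi\in H^1(\Omega)$.

\begin{lemma}\label{pot}
We have $\M(IF)\le C\,IF$ on $\pO$. If $F$ is supported in $\b(x_0,r)$ and $1<p<\infty$, then
$\|IF\|_p^p\le Cr^{p-1}\int_\Omega|F|^p$.
\end{lemma}

\begin{proof}
For $y\in\gamma(x)$, the average of $|\cdot-z|^{1-d}$ over $\b(y,\delta(y)/2)$ is at most $C(|y-z|+\delta(y))^{1-d}\le C|x-z|^{1-d}$. This proves the first claim. For $|x-x_0|<2r$, H\"older's inequality gives
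\[
IF(x)^p\le Cr^{\frac{p-1}2}\int_\Omega|F(y)|^p|x-y|^{1-d+\frac{p-1}2}\,dy .
\]
For $|x-x_0|\ge2r$ it gives $IF(x)^p\le Cr^{d(p-1)}|x-x_0|^{(1-d)p}\int_\Omega|F|^p$. Integrate these bounds over $\pO$.
\end{proof}

\section{The critical scale}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we assume that $\B$ is of finite type on $\pO$. All constants are independent of $\beta\ge1$. Choose $r_1>0$ so that \eqref{FT} holds, with $c_0/2$, in the collar $\Omega'=\{x\in\overline\Omega:\delta(x)\le r_1\}$. Put $S(x,r)=\sup_{\b(x,r)\cap\Omega}|\B|$.

\begin{lemma}\label{doubling}
For $x\in\Omega'$ and $r>0$,
\[
S(x,r)\ge c\min(r,1)^\kappa,\quad S(x,2r)\le CS(x,r),\quad \min(r,1)\sup_{\b(x,r)\cap\Omega}|\nabla\B|\le CS(x,r).
\]
For small $r$, the set $\b(x,r)\cap\Omega$ contains a ball of radius $cr$ on which $\pm B_{kl}\ge cS(x,r)$, for some $k,l$ and one choice of sign.
\end{lemma}

\begin{proof}
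We argue as in \cite[Section 10]{S}. Let $r\le1$, let $\mathbf P$ be the Taylor polynomial of $\B$ at $x$ of degree $\kappa$, and let $\Sigma=\sum_{|\alpha|\le\kappa}|\partial^\alpha\B(x)|r^{|\alpha|}\ge cr^\kappa$. Choose a ball $\b(y,2cr)\subset\b(x,r)\cap\Omega$. The suprema of $|\mathbf P|$ over $\b(y,cr)$ and over $\b(x,r)$ are both comparable to $\Sigma$, and $r|\nabla\mathbf P|\le C\Sigma$ on $\b(x,r)$. In $\b(x,r)\cap\Omega$ we have $|\B-\mathbf P|+r|\nabla(\B-\mathbf P)|\le Cr\Sigma$. Hence, for $r$ below some $r_2>0$,
\[
S(x,r)\approx\sup_{\b(y,cr)}|\B|\approx\Sigma,\qquad r\sup_{\b(x,r)\cap\Omega}|\nabla\B|\le C\Sigma .
\]
For $r\ge r_2/2$ it follows that $S(x,r)\approx1$. All the assertions follow.
\end{proof}

Outside the collar, $m$ need not control $\nabla\B$. We therefore introduce a larger function $\mu$ by
\[
\frac1{\mu(x)}=\sup\Big\{r>0:\ \beta\sup_{\b(x,r)\cap\Omega}\big(r^2|\B|+r^3|\nabla\B|\big)\le1\Big\}.
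\]
Then $1/\mu$ is $1$-Lipschitz, and $c\le m\le\mu\le C\beta^{1/2}$ on $\overline\Omega$. By Lemma \ref{doubling}, for $x\in\Omega'$,
\begin{equation}\label{collar}
\beta S(x,\rho(x))\approx m(x)^2,\qquad\mu(x)\le Cm(x),\qquad m(x)\ge c\beta^{\frac1{\kappa+2}} .
\end{equation}
Moreover, for each $\tau>0$,
\begin{equation}\label{sublin}
\rho(y)\le\tau|x-y|+C_\tau\rho(x)\qquad\text{for }x,y\in\Omega'.
\end{equation}
Indeed, if $\rho(y)>\max(\tau|x-y|,\rho(x))$, then $\b(x,\rho(x))\subset\b(y,(1+\tau^{-1})\rho(y))$. Doubling and \eqref{collar} then give $m(x)^2\le C_\tau m(y)^2$.

The next theorem is a version of the inequalities in \cite[Section 3]{S25}. We include a proof because \eqref{FT} is assumed only in $\Omega'$.

\begin{thm}\label{FP}
For $\psi\in H^1(\Omega)$,
\[
\int_{\Omega'}m^2|\psi|^2+\int_\pO m|\psi|^2+\int_\Omega|\psi|^2\le C\|L\psi\|^2 .
\]
\end{thm}

\begin{proof}
We may assume that $\psi$ is smooth. Let $x\in\Omega'$ and $r=c\rho(x)$, with $c$ small. By Lemma \ref{doubling} and \eqref{collar}, there is a ball $\b(y,3s)\subset\b(x,r)\cap\Omega$ with $s\approx r$ on which $cr^{-2}\le\pm\beta B_{kl}\le r^{-2}$.

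Consider a circle of radius $s$, centered in $\b(y,2s)$ and parallel to the $(x_k,x_l)$-plane. The flux $\Phi$ of $\beta\B$ through it satisfies $c\le|\Phi|\le\pi$. The lowest eigenvalue of the magnetic Laplacian on the circle is thus $(\Phi/2\pi s)^2\ge cr^{-2}$. Integrating over the centers, we get
\[
\int_{\b(y,s)}|\psi|^2\le Cr^2\int_{\b(y,3s)}|L\psi|^2 .
\]
The Poincar\'e and trace inequalities for $|\psi|$ now give, for some $K=K(\Omega)$,
\[
r^{-2}\int_{\b(x,r)\cap\Omega}|\psi|^2+r^{-1}\int_{\b(x,r)\cap\pO}|\psi|^2\le C\int_{\b(x,Kr)\cap\Omega}|L\psi|^2 .
\]
Summing over a cover of $\Omega'$ bounds the first two terms. The third is then bounded by Poincar\'e's inequality for $|\psi|$ in $\Omega$, since $m\ge c$.
\end{proof}

\section{A weighted energy estimate}

The purpose of this section is to bound
\[
J_p(u)=\int_\Omega\mu^{p+1}(1+\mu\delta)^{d-1}|u|^p .
\]

\begin{lemma}\label{weight}
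For $1<p<\infty$ and $\e>0$ there is a positive Lipschitz function $W$ on $\overline\Omega$ such that
\begin{gather*}
|\nabla\log W|\le\e\,m\chi_{\Omega'}\ \text{ a.e.},\qquad W\approx m^{p-1}\ \text{ on }\pO,\\
\mu^{p+1}(1+\mu\delta)^{d-1}\le CW(m^2\chi_{\Omega'}+1).
\end{gather*}
The constants may depend on $\e$.
\end{lemma}

\begin{proof}
For bounded $\beta$ take $W=1$. For large $\beta$, let $\tau=\e/(2p+6d)$ and define, on $\Omega'$,
\[
\tilde\rho(x)=\max_{y\in\Omega'}\{\rho(y)-\tau|x-y|\},\qquad W_0=\tilde\rho^{\,2-p-d}(\tilde\rho+\tau\delta)^{d-1}.
\]
The function $\tilde\rho$ is $\tau$-Lipschitz, and $\rho\le\tilde\rho\le C_\tau\rho$ by \eqref{sublin}. Hence
\[
|\nabla\log W_0|\le(p+3d)\tau m=\tfrac12\e m,\qquad W_0\approx m^{p-1}(1+m\delta)^{d-1}.
\]
Let $N=(p+d)/2$. Then $c\le W_0\le C\beta^N$ on $\Omega'$, and $\mu^{p+1}(1+\mu\delta)^{d-1}\le C\beta^N$ on $\Omega$. Put $\xi=\delta/r_1$, and set $W=W_0^{1-\xi}\beta^{N\xi}$ on $\Omega'$ and $W=\beta^N$ elsewhere.

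On $\Omega'$ we have $W\ge cW_0$ and $|\nabla\log W|\le\frac12\e m+C(1+\log\beta)$. The three assertions follow from \eqref{collar} when $\beta$ is large.
\end{proof}

\begin{thm}\label{energy}
Let $u$ satisfy \eqref{weak}, where $g\in L^p\cap L^2(\pO)$ and $u\in L^p(\pO)$. Then
\[
J_p(u)+\|mu\|_p^p\le C\int_\pO|g|\,(m|u|)^{p-1}.
\]
\end{thm}

\begin{proof}
For $k>1$ let $\omega=\min\{\max(|u|,1/k),k\}$, $\phi=W^{1/2}\omega^{p/2-1}$ and $\psi=\phi u$. Both $\psi$ and $\phi^2u$ belong to $H^1(\Omega)$, and
\[
\Re\langle u,\phi^2u\rangle=\|L\psi\|^2-\int_\Omega|u|^2|\nabla\phi|^2 .
\]
On $\{1/k<|u|<k\}$ we have $|u|\nabla\phi=(1-\frac2p)\nabla|\psi|+\frac1p|\psi|\nabla\log W$. Almost everywhere else, $|u|\nabla\phi=\frac12|\psi|\nabla\log W$. By Lemma \ref{weight} and Theorem \ref{FP},
\[
\big\||u|\nabla\phi\big\|_{L^2(\Omega)}\le\big(|1-\tfrac2p|+C\e\big)\|L\psi\|,
\]
with $C$ independent of $\e$. Choose $\e$ so that the factor is less than $1$. Then \eqref{weak} gives $\|L\psi\|^2\le C\int_\pO|g|\phi^2|u|$. Using Lemma \ref{weight} and Theorem \ref{FP} again,
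\[
\int_\Omega\mu^{p+1}(1+\mu\delta)^{d-1}\omega^{p-2}|u|^2+\int_\pO m^p\omega^{p-2}|u|^2\le C\int_\pO|g|\,m^{p-1}\omega^{p-2}|u| .
\]
Let $k\to\infty$. We use Fatou's lemma on the left. On the right we use dominated convergence, with $\omega^{p-2}|u|\le(1+|u|)^{p-1}+|u|$.
\end{proof}

\section{Nontangential maximal function estimates}\label{sec5}

In this section $u\in H^1(\Omega)$ is a solution, and $v$ denotes the larger function $|Lu|+\mu|u|$.

\begin{lemma}\label{interior}
If $r\le\min\{\delta(y),1/(2\mu(y))\}$, then
\begin{equation}\label{mean}
v(y)\le\frac Cr\fint_{\b(y,r)}|u|\qquad\text{and}\qquad v(y)\le C\fint_{\b(y,r)}v .
\end{equation}
Consequently, for $1<q<\infty$ and small $\e>0$,
\begin{align}
\int_\pO\ \sup_{\gamma(x)\cap\{\mu\delta\ge\e\}}v^q\,dx&\le C_\e J_q(u),\label{far}\\
\int_\Omega\mu v^q&\le C\e\|(v)^*\|_q^q+C_\e J_q(u).\label{absorb}
\end{align}
\end{lemma}

\begin{proof}
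On $\b(y,r)$ we have $\mu\approx\mu(y)\le1/r$. In the radial gauge centered at $y$, $|a|\le C\mu$ and $|\nabla a|\le C\mu^2$. The function $U=e^{i\theta}u$ satisfies
\begin{equation}\label{eqU}
\Delta U+2ia\cdot\nabla U+(i\operatorname{div}a-|a|^2)U=0 .
\end{equation}
The standard interior estimate $|U(y)|+r|\nabla U(y)|\le C\fint_{\b(y,r)}|U|$ gives the first bound in \eqref{mean}. Next let $U_0$ be the mean of $U$ over the ball. Then $U-U_0$ solves \eqref{eqU} with a right side bounded by $C\mu^2|U_0|$. The interior estimate and Poincar\'e's inequality give
\[
|\nabla U(y)|\le C\fint_{\b(y,r)}|\nabla U|+C\mu(y)|U_0| ,
\]
and the second bound follows.

If $\mu(y)\delta(y)\ge\e$, take $r=\e/(4\mu(y))$ in \eqref{mean}. This gives
\[
v(y)^q\le C_\e\int_{\b(y,r)}\mu^{q+d}|u|^q .
\]
If also $y\in\gamma(x)$, each $z\in\b(y,r)$ satisfies $|z-x|\le C\delta(z)$. Fubini's theorem therefore gives \eqref{far}, as well as $\int_{\{\mu\delta\ge\e\}}\mu v^q\le C_\e J_q(u)$.

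On $\gamma(x)\cap\{\mu\delta<\e\}$ we have $\mu\approx\mu(x)$, so the integral of $\mu\delta^{1-d}$ over this set is at most $C\e$. By \eqref{fub}, $\int_{\{\mu\delta<\e\}}\mu v^q\le C\e\|(v)^*\|_q^q$. This proves \eqref{absorb}.
\end{proof}

\begin{lemma}\label{local}
Let $1<q<\infty$ and $v\in L^q(\Omega)$. Suppose either that $(N)_q$ holds and $u$ has Neumann data $g\in L^q\cap L^2(\pO)$, or that $(R)_q$ holds and $u$ has Dirichlet data $f\in W^{1,q}\cap W^{1,2}(\pO)$. Put $g_0=|g|$ or $g_0=|Tf|$ accordingly. Then
\begin{equation}\label{star}
\|(v)^*\|_q^q\le C\Big\{\|g_0\|_q^q+\int_\Omega\mu v^q+J_q(u)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Cover $\pO$ by balls $\b_i=\b(x_i,c/\mu(x_i))$, $x_i\in\pO$, where $c$ is small and the $4\b_i$ have bounded overlap. Fix $i$, let $r$ be the radius of $\b_i$, and put $H=r^{-1}v\chi_{4\b_i\cap\Omega}$.

In the radial gauge on $\mathcal C(x_i,4r)\cap\Omega$ we have $|a|\le C/r$ and $|\nabla a|\le C/r^2$. Applying \eqref{cone} to the product of $|u|$ and a cutoff function gives
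\begin{equation}\label{uIH}
r^{-1}|u|\le C\,IH\qquad\text{a.e. in }3\b_i\cap\Omega\text{ and a.e. on }3\b_i\cap\pO .
\end{equation}
Take $\eta\in C_0^\infty(3\b_i)$ with $\eta=1$ on $2\b_i$ and $|\eta|+r|\nabla\eta|+r^2|\nabla^2\eta|\le C$. Put $U=\eta e^{i\theta}u$. By \eqref{eqU}, $F=-\chi_\Omega\Delta U$ satisfies $|F|\le CH$.

Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $V=U-\Gamma*F$. Then $V\in H^1(\Omega)$ is harmonic. Also $\Gamma*F\in H^2_{\rm loc}(\R^d)$, and $|\Gamma*F|+|\nabla\Gamma*F|\le C\,IH$ a.e.\ in $\Omega$ and a.e.\ on $\pO$.

In the Neumann case, $\partial_nU=\eta e^{i\theta}g+(\partial_n\eta-i\eta\,n\cdot a)e^{i\theta}u$. In the Dirichlet case, $|U|+|\nabla_{\tan}U|\le C(|Tf|+r^{-1}|f|)\chi_{3\b_i}$ on $\pO$. By \eqref{uIH}, the relevant boundary data of $V$ are in both cases bounded by $C(g_0\chi_{3\b_i}+IH)$. By Lemma \ref{pot}, this function belongs to $L^q\cap L^2(\pO)$. Hence $(N)_q$ or $(R)_q$ gives
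\begin{equation}\label{Vest}
\|(\nabla V)^*\|_q^q+\|IH\|_q^q\le C\int_{3\b_i\cap\pO}g_0^q+C\int_{4\b_i\cap\Omega}\mu v^q .
\end{equation}

On $2\b_i\cap\Omega$ we have $v\le C|\nabla V|+C\,IH$. Fix $\e$ so small that $\b(y,\delta(y)/2)\subset2\b_i$ whenever $x\in\b_i\cap\pO$, $y\in\gamma(x)$ and $\mu(y)\delta(y)<\e$. For such $x$ and $y$, \eqref{mean} and Lemma \ref{pot} give
\[
v(y)\le C\M(\nabla V)(x)+C\,IH(x).
\]
Now use \eqref{Vest}, sum over $i$, and add \eqref{far}.
\end{proof}

\begin{thm}\label{suff}
Property $(N)_p$ implies \eqref{N}, and property $(R)_p$ implies \eqref{D}.
\end{thm}

\begin{proof}
We first show that $(v)^*\in L^p\cap L^2(\pO)$. Since $v\in L^2(\Omega)$, this follows from Lemma \ref{local} when $p\le2$. Let $p>2$. By interpolation, $(N)_q$ or $(R)_q$ holds for $2\le q\le p$. If $v\in L^q(\Omega)$ for such a $q$, then \eqref{star} and \eqref{emb} give $v\in L^{qd/(d-1)}(\Omega)$. After finitely many steps $v\in L^p(\Omega)$, and so $(v)^*\in L^p(\pO)$. In particular $u\in L^p(\pO)$.

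We may now combine \eqref{star} with \eqref{absorb} and absorb the small term:
\begin{equation}\label{comb}
\|(v)^*\|_p^p+\int_\Omega\mu v^p\le C\|g_0\|_p^p+CJ_p(u).
\end{equation}
In the Neumann case, Theorem \ref{energy} and Young's inequality give $J_p(u)\le C\|g\|_p^p$. This proves \eqref{N}.

In the Dirichlet case, let $\phi$ be Lipschitz. Since $u$ is a solution, $\langle u,\phi\rangle=\langle u,(1-\delta/s)_+\phi\rangle$ for all $s>0$. Letting $s\to0$ and using \eqref{fub}, we get $|\langle u,\phi\rangle|\le C\int_\pO(v)^*|\phi|$. Thus $u$ satisfies \eqref{weak} for some $g$ with $|g|\le C(v)^*$. Theorem \ref{energy} gives
\[
J_p(u)\le C\|(v)^*\|_p\|mf\|_p^{p-1}.
\]
Together with \eqref{comb} and Young's inequality, this proves \eqref{D}.
\end{proof}

\section{A compactness argument}

We now drop the assumption of finite type, and return to $v=|Lu|+m|u|$. Instead we assume that, for some $1<p<\infty$, estimate \eqref{N} holds with a constant $C_*$ for all large $\beta$ and all bounded $g$.

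\begin{lemma}\label{trace}
For measurable $E\subset\pO$ and $\psi\in H^1(\Omega)$,
\[
\Big(\int_E|\psi|\Big)^2\le C_*^{1/p}\,|E|\,\sup_E\rho\ \|L\psi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{weak} with $g=\chi_E\operatorname{sgn}\psi$, where $\operatorname{sgn}\psi=\psi/|\psi|$ and $\operatorname{sgn}0=0$. Since $|u|\le\rho\,(v)^*$ a.e.\ on $\pO$, we have $\|Lu\|^2\le\int_E|u|\le C_*^{1/p}|E|\sup_E\rho$. Finally, $\int_E|\psi|=\langle u,\psi\rangle\le\|Lu\|\|L\psi\|$.
\end{proof}

Suppose that $0\in\pO$. Let $\beta_j\to\infty$, and let either $r_j\equiv1$ or $r_j\to0$. Put
\[
\Omega_j=r_j^{-1}\Omega,\qquad\A_j(x)=\beta_jr_j\A(r_jx).
\]
Let $\B_j$, $m_j$ and $\rho_j$ be the corresponding field and scales. We write $L=\nabla+i\A_j$ and $\langle\cdot,\cdot\rangle$ without the index, and we always take $j$ large. Estimate \eqref{N} and Lemma \ref{trace} are invariant under dilations, so they hold in $\Omega_j$ with the same constants.

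If $r_j\equiv1$, put $\Omega_\infty=\Omega$. If $r_j\to0$, we pass to a subsequence along which the graphs describing $\partial\Omega_j$ near $0$ converge locally uniformly, and let $\Omega_\infty$ be the region above the limit graph. In the rest of this section we assume:
\begin{itemize}
\item[(H)] There is a nonempty closed set $Z\subset\overline{\Omega_\infty}$ such that $\rho_j\to\dist(\cdot,Z)$ locally uniformly in $\R^d$, and $\B_j\chi_{\Omega_j}\to0$ locally uniformly in $\R^d\setminus Z$. There is a point $y_0\in\partial\Omega_\infty\setminus Z$.
\end{itemize}
Fix a ball $O$ centered at $y_0$, of radius less than $1$, and contained in a cylinder $\mathcal C$ whose closure misses $Z$. Put $\Delta_j=O\cap\partial\Omega_j$. Lemma \ref{trace} with $E=\Delta_j$, and Poincar\'e's inequality for $|\psi|$, give
\begin{equation}\label{poinc}
\|\psi\|_{L^2(\Omega_j\cap\b(0,R))}\le C_R\|L\psi\| .
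\end{equation}
Call a sequence $(u_j)$ \emph{admissible} if $u_j$ solves \eqref{weak} in $\Omega_j$ with data $g_j$ that are uniformly bounded and supported in $\Delta_j$. This notion is preserved by changes of gauge. Put $v_j=|Lu_j|+m_j|u_j|$. By \eqref{N}, \eqref{emb} and the proof of Lemma \ref{trace},
\begin{equation}\label{adm}
\|Lu_j\|\le C,\qquad\int_{\Omega_j}m_jv_j^p\le C,\qquad v_j\le C\ \text{ on each compact subset of }\Omega_\infty .
\end{equation}
The constants depend on the data only through $\sup_j\|g_j\|_\infty$.

In the next two lemmas, $G$ is a connected open subset of $\Omega_\infty\setminus Z$ that meets $O$.

\begin{lemma}\label{UC}
Let $\psi_j\in H^1(\Omega_j)$ satisfy $\int_{\Delta_j}|\psi_j|\to0$. Suppose that, for each compact $E\subset G\cup O$ and all large $j$, the norms $\|\psi_j\|_{L^2(E\cap\Omega_j)}$ are bounded and $\langle\psi_j,\phi\rangle=0$ for every $\phi\in H^1(\Omega_j)$ supported in $E$. Then $\psi_j\to0$ in $L^2_{\rm loc}(G)$.
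\end{lemma}

\begin{proof}
In the radial gauge on $\mathcal C\cap\Omega_j$, the potentials tend to zero uniformly. By Caccioppoli's inequality, $\psi_j$ is then bounded in $H^1(O'\cap\Omega_j)$ for every ball $O'\Subset O$. For $\phi\in C_0^\infty(O)$,
\[
\int_{\Omega_j}\psi_j\Delta\phi=-\int_{\Omega_j}\nabla\psi_j\cdot\nabla\phi+\int_{\Delta_j}\psi_j\,\partial_n\phi\to0 .
\]
Every weak limit of $\psi_j\chi_{\Omega_j}$ is thus harmonic in $O$. It vanishes on the nonempty open set $O\setminus\overline{\Omega_\infty}$, so it is zero. By compactness, $\psi_j\to0$ in $L^2_{\rm loc}(O\cap\Omega_\infty)$.

In any ball compactly contained in $G$, the radial gauge likewise makes $\psi_j$ precompact in $L^2$, with harmonic limits. Convergence to zero therefore propagates along chains of balls.
\end{proof}

\begin{lemma}\label{runge}
Let $\Phi_j$ be bounded in $L^2(\Omega_j;\C^d)$ and vanish in $G\cup O$. Suppose that $\int\Phi_j\cdot\overline{Lu_j}\to0$ for every admissible sequence. Define $\psi_j\in H^1(\Omega_j)$ by
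\[
\langle\psi_j,\phi\rangle=\int_{\Omega_j}\Phi_j\cdot\overline{L\phi}\qquad\text{for all }\phi\in H^1(\Omega_j).
\]
Then $\|L\psi_j\|\le\|\Phi_j\|_{L^2}$, and $\psi_j\to0$ in $L^2_{\rm loc}(G)$.
\end{lemma}

\begin{proof}
The bound is clear. With $g_j=\chi_{\Delta_j}\operatorname{sgn}\psi_j$ we have $\int_{\Delta_j}|\psi_j|=\langle\psi_j,u_j\rangle\to0$. Now apply \eqref{poinc} and Lemma \ref{UC}.
\end{proof}

For a real Lipschitz vector field $Y$ with compact support in $\Omega_\infty$, define the Hermitian form
\[
Q_Y(w,w')=\int\mathcal E_YLw\cdot\overline{Lw'},\qquad\mathcal E_Y=\nabla Y+(\nabla Y)^T-(\operatorname{div}Y)\,\mathrm{Id}.
\]
Suppose that $w,w'$ are smooth near $\supp Y$, with $-L\cdot Lw=F$ and $-L\cdot Lw'=F'$. Integrating by parts, and using $[L_k,L_l]=i(\B_j)_{kl}$, we obtain an interior form of the Rellich identity of \cite[Section 7]{S}:
\begin{equation}\label{rellich}
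\Big|Q_Y(w,w')-\int F\,\overline{Y\cdot Lw'}-\int(Y\cdot Lw)\overline{F'}\Big|\le C\int|Y||\B_j|\big(|w||Lw'|+|w'||Lw|\big).
\end{equation}
Below, $\eta$ is the function that equals $0$ on $[0,1]$, equals $1$ on $[2,\infty)$, and is linear in between.

\begin{lemma}\label{stat}
If $X\in C_0^\infty(\Omega_\infty;\R^d)$ and $(u_j)$, $(u_j')$ are admissible, then $Q_X(u_j,u_j')\to0$.
\end{lemma}

\begin{proof}
By polarization we may take $u_j'=u_j$. Let $\xi\in C_0^\infty(\Omega_\infty)$ satisfy $\xi\ge0$ and $\xi=1$ on $\supp X$. By \eqref{adm}, $|Lu_j|\le C$ and $|u_j|\le C\rho_j$ on $\supp\xi$.

Test the equation with $\xi u_j\min(1,s/|u_j|)$ and take the real part. On $\{|u_j|>s\}$, the terms not involving $\nabla\xi$ add up to $\xi s|u_j|^{-1}(|Lu_j|^2-|\nabla|u_j||^2)\ge0$. Hence
\begin{equation}\label{level}
\int_{\{|u_j|<s\}}\xi|Lu_j|^2\le s\int|\nabla\xi||Lu_j|\le Cs .
\end{equation}
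For $\e,s\in(0,1)$ put $\zeta=|u_j|+\e\rho_j$ and $Y=X\eta(\zeta/s)$. On $\supp Y$ we have $s\le\zeta\le C\rho_j$. So (H) and \eqref{rellich} give $Q_Y(u_j,u_j)\to0$ as $j\to\infty$. Since $|\nabla\zeta|\le|Lu_j|+\e$, \eqref{level} gives
\[
|Q_{X-Y}(u_j,u_j)|\le Cs+\frac Cs\int_{\{s<\zeta<2s\}}\xi|Lu_j|^2(|Lu_j|+\e).
\]
The part of the last term where $|Lu_j|\le\e$ is at most $C\e$, again by \eqref{level}. On the remaining part, $1/s\le2m_j/\e$, and the integrand is at most $C\le C\e^{-p}v_j^p$. Thus
\[
|Q_X(u_j,u_j)|\le Cs+C\e+C\e^{-p-1}\int_{\{s<\zeta<2s\}}m_jv_j^p+o(1).
\]
Average over $s=2^{-k}$, $N<k\le2N$. The corresponding layers are disjoint, so \eqref{adm} yields
\[
\limsup_{j\to\infty}|Q_X(u_j,u_j)|\le C2^{-N}+C\e+C\e^{-p-1}N^{-1}.
\]
Let $N\to\infty$ and then $\e\to0$.
\end{proof}

\begin{thm}\label{noZ}
The set $Z$ does not meet $\Omega_\infty$.
\end{thm}

\begin{proof}
Suppose that it does. Let $\mathcal D$ be a component of $\Omega_\infty\setminus Z$ that meets $O$. Since $\Omega_\infty$ is connected, $\mathcal D$ has a boundary point in $Z\cap\Omega_\infty$. The largest ball in $\mathcal D$ centered at a nearby point is a ball $\b_0\Subset\Omega_\infty$ with a point $z\in Z\cap\partial\b_0$. We use the radial gauge on $\b_0$, so that $\A_j\to0$ locally uniformly in $\b_0$.

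Let $e$ be the inner unit normal to $\b_0$ at $z$. Choose $\tau>0$ so that $6\tau$ is less than the radius of $\b_0$ and $\b(z,6\tau)\Subset\Omega_\infty\setminus\overline O$. Choose $X\in C_0^\infty(\b(z,6\tau);\R^d)$ with $X=e$ on $\b(z,5\tau)$. For $F\in C_0^\infty(\b_0\cap\b(z,4\tau))$, define $w_j^F\in H^1(\Omega_j)$ by
\[
\langle w_j^F,\phi\rangle=\int F\overline\phi\qquad\text{for all }\phi\in H^1(\Omega_j).
\]
By \eqref{poinc}, $\|Lw_j^F\|\le C\|F\|_{L^2}$.

\smallskip\noindent\textbf{Step 1.} Let $0<t\le\tau$ and $E=\{x\in\Omega_j\cap\b(0,R):\dist(x,\supp F)>t\}$. Then
\begin{equation}\label{off}
\|w_j^F\|_{L^2(E)}+\|Lw_j^F\|_{L^2(E)}\le C_{R,t}\|F\|_{L^1}.
\end{equation}
To see this, take $\Phi$ and $f$ in the unit ball of $L^2(E)$, and solve $\langle\psi,\phi\rangle=\int_E(\Phi\cdot\overline{L\phi}+f\overline\phi)$. By \eqref{poinc}, $\psi$ is bounded in $L^2$ on bounded sets. Since $|\psi|$ is subharmonic within distance $t$ of $\supp F$, we have $|\psi|\le C_{R,t}$ on $\supp F$. The choice $\phi=w_j^F$ gives \eqref{off} by duality.

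\smallskip\noindent\textbf{Step 2.} If $F,F'$ are real and have $L^1$ norm $1$, then
\begin{equation}\label{transl}
\limsup_{j\to\infty}\Big|\int F\,\overline{\partial_ew_j^{F'}}+\int F'\,\partial_ew_j^F\Big|\le C_1,
\end{equation}
where $C_1$ is independent of $F$ and $F'$.

Choose a connected open set $G\Subset\mathcal D$ that meets $O$ and contains both supports. Choose $\xi\in C_0^\infty(\mathcal D)$ with $\xi=1$ on $G$. The field $X'=(1-\xi)X$ vanishes in $G\cup O$.

Let $(u_j)$ be admissible. By Lemma \ref{stat}, Lemma \ref{runge} applies to $\Phi_j=\mathcal E_{X'}Lu_j$. It gives
\[
Q_{X'}(u_j,w_j^F)=\langle\psi_j,w_j^F\rangle=\int\psi_jF\to0 .
\]
This holds for every admissible sequence, so Lemma \ref{runge} also applies to $\Phi_j=\mathcal E_{X'}Lw_j^F$. In the same way it gives $Q_{X'}(w_j^F,w_j^{F'})\to0$.

The field $\xi X$ is supported away from $Z$ and equals $e$ on the supports of $F$ and $F'$. By \eqref{rellich} and (H), the sum in \eqref{transl} equals $Q_{\xi X}(w_j^F,w_j^{F'})+o(1)$. It therefore equals $Q_X(w_j^F,w_j^{F'})+o(1)$. This is bounded by \eqref{off}, because $\nabla X=0$ in $\b(z,5\tau)$.

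\smallskip\noindent\textbf{Step 3.} Let $0<4t<s<\tau$. Let $F$ and $F'$ be smooth, nonnegative, radial functions of integral $1$, supported in $\b(z+te,t/2)$ and $\b(z+se,s/4)$ respectively. For $0\le\lambda\le2\tau$, let $F_\lambda$ and $F'_\lambda$ be their translates by $\lambda e$. These are supported in $\b_0\cap\b(z,4\tau)$. Put
\[
N_j(\lambda)=\int F'_\lambda\,w_j^{F_\lambda}=\int F_\lambda\,\overline{w_j^{F'_\lambda}} .
\]
The derivative $N_j'(\lambda)$ is the sum in \eqref{transl} for the pair $F_\lambda,F'_\lambda$. For fixed $s$ and $t$ it is bounded uniformly in $j$ and $\lambda$. By Fatou's lemma,
\[
\limsup_{j\to\infty}|N_j(2\tau)-N_j(0)|\le2\tau C_1 .
\]
For $\lambda=2\tau$, both supports lie in $\b(z',\tau)$, where $z'=z+\frac52\tau e$, and $\b(z',2\tau)\Subset\b_0$. Any weak limit $w$ of $w_j^{F_{2\tau}}$ satisfies $-\Delta w=F_{2\tau}$ in $\b_0$. By \eqref{off}, the harmonic function $w-\Gamma*F_{2\tau}$ is bounded in $L^2(\b(z',2\tau)\setminus\b(z',\frac32\tau))$, independently of $s$ and $t$. It is thus bounded in the same sense on $\b(z',\tau)$.

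The mean value property gives $\int F'_{2\tau}\,\Gamma*F_{2\tau}=\Gamma((s-t)e)$. Hence
\[
\limsup_{j\to\infty}\big|N_j(0)-\Gamma((s-t)e)\big|\le C_2,
\]
with $C_2$ independent of $s$ and $t$. Fix $s$ so small that $\Gamma\ge C_2+2$ on $\b(0,s)$, and fix $F'$. For every $t<s/4$ we have shown that
\begin{equation}\label{lower}
\Big|\int F'w_j^F\Big|\ge1\qquad\text{for all large }j .
\end{equation}

\smallskip\noindent\textbf{Step 4.} For large $j$ we have $\rho_j\le2t$ on $\supp F$, because $z\in Z$. Let $u_j$ have data $\chi_{\Delta_j}\operatorname{sgn}w_j^F$. By \eqref{adm},
\[
\int_{\Delta_j}|w_j^F|=\langle w_j^F,u_j\rangle=\int F\,\overline{u_j}\le Ct ,
\]
with $C$ independent of $t$. Take $t=t_k\to0$, and choose $j_k\to\infty$ so that this bound and \eqref{lower} both hold. The supports of the corresponding functions $F$ shrink to $z\notin\mathcal D\cup O$. By \eqref{off}, Lemma \ref{UC} applies to the sequence $w_{j_k}^F$ with $G=\mathcal D$. So this sequence tends to zero in $L^2_{\rm loc}(\mathcal D)$, which contradicts \eqref{lower}.
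\end{proof}

\begin{thm}\label{bdry}
Suppose that $r_j\to0$ and $|y_0|\le1$. There is $c_*>0$, depending only on $d$, $p$, $M$ and $C_*$, such that
\[
\liminf_{j\to\infty}\ \sup_{\partial\Omega_j\cap\b(0,4)}\rho_j\ge c_* .
\]
\end{thm}

\begin{proof}
By Theorem \ref{noZ}, $Z\subset\partial\Omega_\infty$. We use the radial gauge on $\mathcal C(0,5)\cap\Omega_j$. Let $s>0$. By \eqref{seg}, a segment from $x_*$ to a point $x$ with $\rho_j(x)\ge s$ stays at distance at least $cs$ from $Z$ when $j$ is large. So $\A_j\to0$ uniformly on $\mathcal C(0,5)\cap\Omega_j\cap\{\rho_j\ge s\}$. Also, for large $j$,
\begin{equation}\label{thin}
|\{x\in\Omega_j\cap\b(0,4):\rho_j(x)<2s\}|\le Cs .
\end{equation}
Choose $y_1\in\partial\Omega_\infty$ with $|y_1|=3$. Choose $\phi\in C_0^\infty(\b(y_1,1))$ with $0\le\phi\le1$, $\phi=1$ on $\b(y_1,\frac12)$ and $|\nabla\phi|\le3$. Then $\phi=0$ in $O$.

Let $(u_j)$ be admissible. Test \eqref{weak} with $\phi\,\eta(\rho_j/s)$. By \eqref{thin}, \eqref{adm} and H\"older's inequality,
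\begin{align*}
\Big|\int_{\Omega_j}Lu_j\cdot\nabla\phi\Big|&\le C\int_{\b(0,4)\cap\{\rho_j<2s\}}|Lu_j|+\frac Cs\int_{\b(0,4)\cap\{s<\rho_j<2s\}}|Lu_j|+o(1)\\
&\le Cs^{1/2}+C\Big(\int_{\{s<\rho_j<2s\}}m_jv_j^p\Big)^{1/p}+o(1),
\end{align*}
where all integrals are taken within $\Omega_j$. Averaging over dyadic $s$, as in Lemma \ref{stat}, shows that the left side tends to zero.

We may thus apply Lemma \ref{runge} with $\Phi_j=\nabla\phi$ and with a small ball $G\subset O\cap\Omega_\infty$. The resulting functions satisfy $\|L\psi_j\|\le C(d)$, and $\psi_j\to0$ in $L^2_{\rm loc}(G)$. By \eqref{poinc}, they are bounded in $H^1_{\rm loc}$ of the connected set $\mathcal C(0,5)\cap\Omega_\infty$. For any limit $\psi$, the function $\psi-\phi$ is harmonic in this set and vanishes on $G$. Hence $\psi_j\to\phi$ in $L^2_{\rm loc}(\mathcal C(0,5)\cap\Omega_\infty)$.

Let $\Psi_j$ be the function whose graph describes $\partial\Omega_j$. Let $E_j$ be the part of this graph over $\b'=\{|x'-y_1'|<c\}$, where $c=c(M)$ is small. For $0<\lambda<c$, integration along vertical segments gives
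\[
\int_{\b'}\fint_{\lambda/2}^\lambda|\psi_j(x',\Psi_j(x')+t)|\,dt\,dx'\le\int_{E_j}|\psi_j|+C\lambda^{1/2}\|L\psi_j\| .
\]
The left side tends to $|\b'|$. Choosing $\lambda=\lambda(d,M)$ small, we get $\liminf\int_{E_j}|\psi_j|\ge\frac12|\b'|$. Since $E_j\subset\b(0,4)$, Lemma \ref{trace} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

Theorem \ref{suff} gives the implication (ii)$\Rightarrow$(i) in Theorem \ref{main1}, for all $0<h\le1$, and it gives \eqref{estD}. It remains to prove the converse statements.

\begin{proof}[Statement (i) implies finite type on $\pO$]
Suppose that $\B$ vanishes to infinite order at a boundary point, which we take to be $0$. We write $\rho_\beta=1/m(\cdot,\beta\B)$.

\smallskip\noindent\textbf{Case 1.} The field vanishes identically near some $y_0\in\pO$. Let $r_j\equiv1$ and $\beta_j\to\infty$, and let $Z$ be the closure of $\{x\in\Omega:\B(x)\ne0\}$. Then (H) holds and $Z$ meets $\Omega$. This contradicts Theorem \ref{noZ}.

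\smallskip\noindent\textbf{Case 2.} There is no such point. Let $\sigma=\min(1,c_*/8)$, and define
\[
b(r)=\sup\big\{\beta>0:\ \rho_\beta(y)\ge\sigma r\ \text{ for some }y\in\pO\text{ with }|y|\le r\big\}.
\]
If $b(r)$ were infinite, compactness would put us in Case 1. So $b(r)<\infty$. Taking $y=0$ gives $b(r)\ge(r^2S(0,r))^{-1}$, and hence $r^Nb(r)\to\infty$ as $r\to0$ for every $N$. It follows that there are $r_j\to0$ with $b(r_j)/b(4r_j)\to\infty$.

For $\beta\in I_j=(b(4r_j),b(r_j))$, put $\rho_{j,\beta}(x)=r_j^{-1}\rho_\beta(r_jx)$. These functions are $1$-Lipschitz and nonincreasing in $\beta$. By the definition of $b$,
\begin{equation}\label{two}
\max_{\partial\Omega_j\cap\overline{\b(0,1)}}\rho_{j,\beta}\ge\sigma,\qquad\sup_{\partial\Omega_j\cap\b(0,4)}\rho_{j,\beta}\le4\sigma .
\end{equation}
Thus $\int_{\R^d}\rho_{j,\beta}e^{-|x|}dx$ is monotone in $\beta$ and uniformly bounded. The length $\ell_j$ of $\log I_j$ tends to infinity. Divide $\log I_j$ into about $\sqrt{\ell_j}$ equal parts. By the pigeonhole principle, there are $\beta_j<\beta_j'$ in $I_j$ such that
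\[
\beta_j'/\beta_j\to\infty,\qquad\int_{\R^d}(\rho_{j,\beta_j}-\rho_{j,\beta_j'})e^{-|x|}\,dx\to0 .
\]
Along a subsequence, $\rho_j=\rho_{j,\beta_j}$ and $\rho_{j,\beta_j'}$ converge locally uniformly to the same finite $1$-Lipschitz function $\rho_\infty$. Let $Z=\{\rho_\infty=0\}$. It is contained in $\overline{\Omega_\infty}$, because $\rho_j\ge\dist(\cdot,\Omega_j)$. In $\Omega_j$ we have
\[
|\B_j|\le(\beta_j/\beta_j')\,\rho_{j,\beta_j'}^{-2},
\]
so $\B_j\chi_{\Omega_j}\to0$ locally uniformly off $Z$. By \eqref{m}, this implies $\rho_\infty\ge\dist(\cdot,Z)$. In particular $Z\neq\emptyset$. The reverse inequality holds since $\rho_\infty$ is $1$-Lipschitz.

The first inequality in \eqref{two} provides $y_0\in\partial\Omega_\infty\setminus Z$ with $|y_0|\le1$. Thus (H) holds. Theorem \ref{bdry} and the second inequality in \eqref{two} give $c_*\le4\sigma\le c_*/2$, a contradiction.
\end{proof}

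\begin{proof}[Necessity of $(N)_p$ and $(R)_p$]
Both properties always hold for $p\le2$, so let $p>2$. In both theorems we now know that $\B$ is of finite type on $\pO$. Fix a value of $\beta$ for which \eqref{N}, or \eqref{D}, holds. Constants may now depend on $\beta$. By Theorem \ref{suff} the same estimate holds with exponent $2$. By interpolation, solutions satisfy
\begin{equation}\label{fixed}
\|(\nabla u)^*\|_q\le C\|n\cdot Lu\|_q,\quad\text{or}\quad\|(\nabla u)^*\|_q\le C\|u\|_{W^{1,q}(\pO)},\qquad2\le q\le p .
\end{equation}
Let $V$ be as in $(N)_p$ or $(R)_p$, and let $\Lambda$ be $\|\partial_nV\|_p$ or $\|V\|_{W^{1,p}(\pO)}$ accordingly. In the first case normalize $V$ to have mean zero. Then $\|V\|_{W^{1,2}(\Omega)}\le C\Lambda$.

Suppose that $\|V\|_{W^{1,q}(\Omega)}\le C\Lambda$ for some $q\in[2,p]$. Since $V$ is harmonic, $F=\chi_\Omega\,L\cdot LV$ has $L^q$ norm at most $C\Lambda$. Extend $\A$ smoothly to a large ball, and solve $L\cdot Lw=F$ there with zero boundary values. Then $\|w\|_{W^{2,q}}\le C\Lambda$. The function $u=V-w$ is a solution in $\Omega$. By the trace theorem, its data in \eqref{fixed} have norm at most $C\Lambda$.

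By the inequality following \eqref{cone} and Lemma \ref{pot}, $\|\M(\nabla w)\|_q\le C\|w\|_{W^{2,q}}$. The mean value property now gives
\[
\|(\nabla V)^*\|_q\le\|\M(\nabla V)\|_q\le C\|(\nabla u)^*\|_q+\|\M(\nabla w)\|_q\le C\Lambda .
\]
By \eqref{emb}, $\|V\|_{W^{1,qd/(d-1)}(\Omega)}\le C\Lambda$. After finitely many steps we reach $q=p$, and the last display is then $(N)_p$ or $(R)_p$.
\end{proof}

\end{document}
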